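\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\mathbb{R})}

\begin{document}

\title{Closed geodesics in contractible homogeneous spaces of dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a homogeneous Riemannian metric on $\R^5$ which has a closed geodesic. This answers a question of B\"ohm and Lafuente in dimension five; the smallest example known before, due to Wheeler, has dimension six. Our metric is left-invariant on a completely solvable Lie group, and we prove that five is the least possible dimension for such groups. For general homogeneous metrics on $\R^n$, we rule out closed geodesics when $n\leq 3$, and also when $n=4$ outside an explicit list of Lie groups.
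\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Closed geodesics are usually produced by topology and excluded by convexity. Every closed Riemannian manifold has one, by the theorem of Lyusternik and Fet, while a complete simply connected manifold of nonpositive curvature has none. Here and below, a \emph{closed geodesic} is a nonconstant periodic geodesic. Neither principle covers the homogeneous Riemannian manifolds which are diffeomorphic to $\R^n$: they are contractible, and their curvature often takes both signs. Basic examples are the simply connected solvable Lie groups with left-invariant metrics.

\medskip

\noindent\textbf{The question of B\"ohm and Lafuente.} In their study of immortal homogeneous Ricci flows, B\"ohm and Lafuente asked whether a homogeneous Riemannian manifold diffeomorphic to $\R^n$ can have a closed geodesic \cite[Section~8]{BL18}. Berichon obtained nonexistence results for two-step nilpotent groups \cite{Ber19}. Wheeler recently found a closed geodesic in a six-dimensional nilpotent group \cite{Whe26}. Taking products with Euclidean spaces, the answer is therefore positive for all $n\geq 6$, and what is left of the question is the range $n\leq 5$.

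Our main result settles the case $n=5$. Recall that a Lie group is \emph{completely solvable} if its Lie algebra has a full flag of ideals. Nilpotent groups are completely solvable.

\begin{thm}[A closed geodesic in dimension five]\label{thm:main}
There is a simply connected completely solvable Lie group of dimension five with a left-invariant Riemannian metric which has a closed geodesic.

In particular, there is a homogeneous Riemannian metric on $\R^5$ with a closed geodesic.
\end{thm}

The group is a semidirect product of $\R^3$ with the affine group of the line, and the metric is explicit up to three positive constants; see Set-up~\ref{setup:group}. In lower dimensions we prove the following obstruction, where $\mathrm{Nil}_3$ denotes the Heisenberg group.

\begin{thm}[Dimensions at most four]\label{thm:low}
Let $M$ be a homogeneous Riemannian manifold diffeomorphic to $\R^n$ with $n\leq 4$. If $M$ has a closed geodesic, then $n=4$, and $M$ is isometric to one of the following groups with a left-invariant metric:
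\begin{enumerate}
\item $\SLt\times\R$;
\item a semidirect product $\mathrm{Nil}_3\rtimes\R$ whose defining derivation has non-real eigenvalues.
\end{enumerate}
\end{thm}

The proofs of the two theorems give a complete answer for completely solvable groups.

\begin{cor}[The sharp dimension]\label{cor:sharp}
There exists a simply connected completely solvable Lie group of dimension $n$ with a left-invariant metric having a closed geodesic if and only if $n\geq 5$.
\end{cor}

\medskip

\noindent\textbf{Strategy.} Our group fibers over the hyperbolic plane with fiber $\R^3$. Once the momenta along the fiber are fixed, a geodesic projects to the trajectory of a particle of mass $\varepsilon$ subject to a magnetic field $d\theta$ and a potential $U$. If this trajectory has period $T$, then conservation laws force two of the three fiber coordinates to be periodic as well. The third advances by the holonomy
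\[
\lambda T+\int_0^T 2U\,ds-\oint\theta ,
\]
where $\lambda>0$ is a coefficient of the metric which does not affect the trajectory (Proposition~\ref{prop:reduction}). We therefore need a periodic trajectory whose flux $\oint\theta$ exceeds $\int 2U\,ds$.

For small $\varepsilon$ the particle drifts along the level curves $\{2U=r^2\}$. Let $\Phi(r)$ be the flux through such a curve. In the limit $\varepsilon\to0$ the required inequality becomes
\[
r\,\Phi'(r)<\Phi(r).
\]
It fails near a nondegenerate minimum of $U$, where $\Phi$ grows quadratically. We choose the metric so that, in suitable coordinates $(u,v)$, the level curves are long ellipses which almost fill the strips $|u-2|\leq r$. These strips carry the finite flux $\frac{\pi}{2}\int_{2-r}^{2+r}\sqrt u\,du$, and the inequality follows from the concavity of $\sqrt u$ (Proposition~\ref{prop:sign}). Finally, a reflection symmetry and the intermediate value theorem give true periodic trajectories near the drift curve for a sequence of masses tending to zero (Proposition~\ref{prop:periodic}).

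Theorem~\ref{thm:low} rests on a monotone quantity attached to a subgroup of codimension one, which we choose according to the momentum of the geodesic (Lemma~\ref{lem:monotone}).

\medskip

\noindent\textbf{Relation to earlier work.} The geodesic of \cite{Whe26} is an orbit of a circle of isometric automorphisms. It is closed by construction, and the geodesic equation becomes algebraic. Our group has no circle of automorphisms (Remark~\ref{rem:no-circle}), so the main task here is to close the geodesic up.

Several of our tools are classical. The holonomy is a reconstruction phase in the sense of \cite{MMR90}, the drift is the guiding center motion of plasma physics \cite{Nor63}, and closing an orbit by two reflections is standard for reversible systems \cite{Dev76}. Periodic orbits near elliptic slow manifolds were studied by Gelfreich and Lerman \cite{GL03}; we prove the weaker statement that we need directly. The sign of a holonomy in a strong field limit is also used by Liu and Ma \cite{LM26} to close up constant mean curvature tori in Berger spheres. Parts of Theorem~\ref{thm:low}, notably the case $n=3$, may be known to experts.

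\medskip

\noindent\textbf{Scope.} By Theorems~\ref{thm:main} and~\ref{thm:low}, the least $n$ for which some homogeneous metric on $\R^n$ has a closed geodesic is $4$ or $5$. We do not decide between these two values. The answer is $5$ exactly when the following question has a negative answer.

\begin{ques}\label{ques:four}
Does any of the groups listed in Theorem~\ref{thm:low} carry a left-invariant metric with a closed geodesic?
\end{ques}

\section{Preliminaries}\label{sec:preliminaries}

In this section, we introduce the group and the metrics, and we list the Killing fields that will be used. We recall that the inner product of a Killing field with the velocity of a geodesic is constant along the geodesic.

\begin{setup}\label{setup:group}
For $x\in\R$ and $y>0$, put
\[
\rho(x,y)=
\begin{pmatrix}1&x&-x^2\\0&1&-2x\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&y^{-1}&0\\0&0&y^{-2}\end{pmatrix}.
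\]
Matrix multiplication gives $\rho(x,y)\rho(\tilde x,\tilde y)=\rho(x+y\tilde x,y\tilde y)$. Hence
\[
(x,y,z)\cdot(\tilde x,\tilde y,\tilde z)=\big(x+y\tilde x,\ y\tilde y,\ z+\rho(x,y)\tilde z\big),
\qquad z=(z_0,z_1,z_2),
\]
is a Lie group structure on $G=\R\times(0,\infty)\times\R^3$. A basis of left-invariant vector fields is
\begin{gather*}
X=y\,\partial_x,\qquad Y=y\,\partial_y,\qquad E_0=\partial_{z_0},\\
E_1=y^{-1}\big(\partial_{z_1}+x\,\partial_{z_0}\big),\qquad
E_2=y^{-2}\big(\partial_{z_2}-2x\,\partial_{z_1}-x^2\,\partial_{z_0}\big).
\end{gather*}
Up to antisymmetry, the nonzero brackets are
\begin{equation}\label{eq:brackets}
\begin{gathered}
[Y,X]=X,\qquad [Y,E_1]=-E_1,\qquad [Y,E_2]=-2E_2,\\
[X,E_1]=E_0,\qquad [X,E_2]=-2E_1 .
\end{gathered}
\end{equation}
The initial segments of the list $E_0,E_1,E_2,X,Y$ span ideals, so $G$ is completely solvable. For $\varepsilon,\delta,\lambda>0$, let $g_{\varepsilon,\delta,\lambda}$ be the left-invariant metric for which
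\begin{equation}\label{eq:frame}
\varepsilon^{-1/2}\big(X-\tfrac13E_2\big),\qquad
\varepsilon^{-1/2}\,Y,\qquad
E_2-2E_0,\qquad
\delta^{1/2}E_1,\qquad
\lambda^{1/2}E_0
\end{equation}
is an orthonormal frame.

We write $q=x+iy$ for a point of the upper half-plane, and we define
\begin{equation}\label{eq:data}
u=\frac{1-x^2}{y^2},\qquad v=\frac{x}{y},\qquad
U=\frac{(u-2)^2+\delta v^2}{2},\qquad
\theta=\frac{u}{3y}\,dx .
\end{equation}
The symbol $\nabla U=U_x+iU_y$ stands for the Euclidean gradient.
\end{setup}

Left translations are isometries of every metric $g_{\varepsilon,\delta,\lambda}$. Differentiating the group law in its first argument shows that $\partial_{z_0},\partial_{z_1},\partial_{z_2}$ and
\begin{equation}\label{eq:killing}
K_1=\partial_x+z_1\partial_{z_0}-2z_2\partial_{z_1},
\qquad
K_2=x\partial_x+y\partial_y-z_1\partial_{z_1}-2z_2\partial_{z_2}
\end{equation}
are Killing fields.

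\begin{lem}[The magnetic field]\label{lem:field}
The map $(u,v)$ is an orientation-preserving diffeomorphism from the upper half-plane onto $\{u+v^2>0\}$, and
\begin{equation}\label{eq:field}
d\theta=\frac{u}{y^2}\,dx\wedge dy=\frac{u}{2(u+v^2)}\,du\wedge dv .
\end{equation}
\end{lem}

\begin{proof}
We have $u+v^2=y^{-2}$, so the inverse map is $y=(u+v^2)^{-1/2}$, $x=vy$. Moreover,
\[
du\wedge dv=-2y^{-3}\,dy\wedge dv=2y^{-4}\,dx\wedge dy .
\]
Since $\theta=\frac13(1-x^2)y^{-3}\,dx$, we have $d\theta=(1-x^2)y^{-4}\,dx\wedge dy$. Both expressions in \eqref{eq:field} follow.
\end{proof}

\section{The reduced system}\label{sec:reduction}

In this section, we pass from the geodesic equation on $G$ to an equation in the upper half-plane, and we determine when a periodic solution lifts to a closed geodesic. Primes denote derivatives with respect to the time $s$.

\begin{prop}[Reduction and holonomy]\label{prop:reduction}
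Fix $\varepsilon,\delta>0$, and let $q(s)$ be a nonconstant $T$-periodic solution of
\begin{equation}\label{eq:reduced}
\varepsilon\Big(q''+\frac{i\,(q')^2}{y}\Big)=-iu\,q'-y^2\nabla U
\end{equation}
in the upper half-plane. Then the following statements hold.
\begin{enumerate}
\item For every $\lambda>0$, the curve $q$ is the projection of a geodesic $(q(s),z(s))$ of $g_{\varepsilon,\delta,\lambda}$ such that $z_1$ and $z_2$ are $T$-periodic and
\begin{equation}\label{eq:holonomy}
z_0(s+T)-z_0(s)=\lambda T+\int_0^T2U(q)\,ds-\int_0^T\theta(q')\,ds .
\end{equation}
\item If $\int_0^T\theta(q')\,ds>\int_0^T2U(q)\,ds$, then $g_{\varepsilon,\delta,\lambda}$ has a closed geodesic for some $\lambda>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The proof has two steps.

\medskip

\noindent\textbf{Step 1.} We derive \eqref{eq:reduced} from the geodesic flow.

Let $(p_x,p_y,\zeta_0,\zeta_1,\zeta_2)$ be the momenta conjugate to $(x,y,z_0,z_1,z_2)$. The geodesic Hamiltonian $H$ is half the sum of the squares of the values of a covector on the frame \eqref{eq:frame}. It does not depend on $z$, so the $\zeta_j$ are constant. We take
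\[
(\zeta_0,\zeta_1,\zeta_2)=(1,0,1).
\]
The covector then takes the values $1,v,u$ on $E_0,E_1,E_2$, and
\[
H=\frac{y^2}{2\varepsilon}\left[\Big(p_x-\frac{u}{3y}\Big)^2+p_y^2\right]+U+\frac{\lambda}{2}.
\]
Hamilton's equations for $(x,y,p_x,p_y)$ form a closed system. They give
\begin{equation}\label{eq:momenta}
p_x=\frac{\varepsilon x'}{y^2}+\frac{u}{3y},\qquad p_y=\frac{\varepsilon y'}{y^2},
\end{equation}
together with the Euler--Lagrange equations of $\frac{\varepsilon}{2}y^{-2}|q'|^2+\theta(q')-U$. By \eqref{eq:field}, these equations are
\[
\Big(\frac{\varepsilon x'}{y^2}\Big)'=\frac{u}{y^2}\,y'-U_x,
\qquad
\Big(\frac{\varepsilon y'}{y^2}\Big)'+\frac{\varepsilon|q'|^2}{y^3}=-\frac{u}{y^2}\,x'-U_y .
\]
Add $i$ times the second equation to the first and multiply by $y^2$. Since $-2y'q'+i|q'|^2=i(q')^2$, the result is \eqref{eq:reduced}. Thus, for every $\lambda>0$, a solution of \eqref{eq:reduced} lifts to a geodesic by integrating $z_j'=\partial H/\partial\zeta_j$.

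\medskip

\noindent\textbf{Step 2.} We compute the displacement of the lift over one period.

By \eqref{eq:momenta}, the functions $p_x$ and $p_y$ are $T$-periodic. The Killing fields \eqref{eq:killing} give the conserved quantities
\[
p_x+z_1\qquad\text{and}\qquad xp_x+yp_y-2z_2 .
\]
Hence $z_1$ and $z_2$ are $T$-periodic. As $H$ is homogeneous of degree two in the five momenta, Euler's identity gives
\[
p_xx'+p_yy'+z_0'+z_2'=2H=\frac{\varepsilon|q'|^2}{y^2}+2U+\lambda .
\]
On the other hand, $p_xx'+p_yy'=\varepsilon y^{-2}|q'|^2+\theta(q')$ by \eqref{eq:momenta}. Therefore
\[
z_0'+z_2'=\lambda+2U-\theta(q'),
\]
and integration over a period proves \eqref{eq:holonomy}.

Under the hypothesis of $(2)$, the number
\[
\lambda=\frac1T\int_0^T\big(\theta(q')-2U(q)\big)\,ds
\]
is positive and makes the right-hand side of \eqref{eq:holonomy} vanish. All five coordinates of the lift are then $T$-periodic, and the lift is nonconstant because $q$ is.
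\end{proof}

\section{The sign of the holonomy in the massless limit}\label{sec:drift}

In this section, we verify the inequality of Proposition~\ref{prop:reduction}$(2)$ in the limiting case $\varepsilon=0$.

On the open set $\Omega=\{y>0,\ u>0\}$, define the \emph{drift field}
\[
F=\frac{i\,y^2\,\nabla U}{u}.
\]
In $\Omega$, equation \eqref{eq:reduced} takes the form
\begin{equation}\label{eq:reduced-drift}
\varepsilon\Big(q''+\frac{i\,(q')^2}{y}\Big)=-iu\,\big(q'-F(q)\big).
\end{equation}
For $0<r<2$, put
\[
D_{\delta,r}=\{(u-2)^2+\delta v^2\leq r^2\},\qquad
\Phi_\delta(r)=\int_{D_{\delta,r}}d\theta .
\]
By Lemma~\ref{lem:field}, $D_{\delta,r}$ is a smooth closed disk in $\Omega$, the gradient $\nabla U$ does not vanish on its boundary, and $\Phi_\delta$ is smooth on $(0,2)$. Since $\nabla U$ points outwards, $\partial D_{\delta,r}$ is a periodic orbit of $F$, traversed counterclockwise.

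\begin{prop}[Sign of the holonomy]\label{prop:sign}
There exist $\delta>0$ and $r\in(1,\tfrac32)$ with the following property. If $q_0$ is a solution of $q_0'=F(q_0)$ on $\partial D_{\delta,r}$, with least period $T_0$, then
\begin{equation}\label{eq:sign}
\int_0^{T_0}\theta(q_0')\,ds>\int_0^{T_0}2U(q_0)\,ds .
\end{equation}
\end{prop}

\begin{proof}
By Stokes' theorem, the left-hand side of \eqref{eq:sign} is $\Phi_\delta(r)$. The curve $\partial D_{\delta,r}$ is the level set $\{U=r^2/2\}$, so the coarea formula and \eqref{eq:field} give
\[
T_0=\int_{\partial D_{\delta,r}}\frac{|dq|}{|F|}
=\int_{\partial D_{\delta,r}}\frac{u}{y^2}\,\frac{|dq|}{|\nabla U|}
=\frac1r\,\frac{d\Phi_\delta}{dr}.
\]
The right-hand side of \eqref{eq:sign} equals $r^2T_0=r\,d\Phi_\delta/dr$. Hence \eqref{eq:sign} is equivalent to
\begin{equation}\label{eq:decreasing}
\frac{d}{dr}\,\frac{\Phi_\delta(r)}{r}<0 .
\end{equation}

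As $\delta$ decreases to $0$, the sets $D_{\delta,r}$ increase and exhaust the strip $|u-2|\leq r$ up to a null set. By \eqref{eq:field} and monotone convergence, $\Phi_\delta(r)$ tends to
\[
\Phi_0(r)=\int_{2-r}^{2+r}\int_{-\infty}^{\infty}\frac{u}{2(u+v^2)}\,dv\,du
=\frac{\pi}{2}\int_{2-r}^{2+r}\sqrt u\,du .
\]
Consequently
\[
\frac{\Phi_0(r)}{r}=\frac{\pi}{2}\int_0^1\big(\sqrt{2+rt}+\sqrt{2-rt}\,\big)\,dt .
\]
For each $t\in(0,1]$ the integrand is strictly decreasing in $r\in(0,2)$. Thus $\tfrac23\Phi_0(\tfrac32)<\Phi_0(1)$, and so $\tfrac23\Phi_\delta(\tfrac32)<\Phi_\delta(1)$ for all small $\delta>0$. For such a $\delta$, the mean value theorem gives $r\in(1,\tfrac32)$ satisfying \eqref{eq:decreasing}.
\end{proof}

\section{Periodic orbits at small mass}\label{sec:periodic}

In this section, we approximate a closed drift curve by periodic solutions of \eqref{eq:reduced}. We give the particle a small gyration velocity which does not tend to zero with $\varepsilon$. The phase of the gyration is then well defined, and we adjust it by varying $\varepsilon$.

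\begin{prop}[Closing proposition]\label{prop:periodic}
Fix $\delta>0$ and $r\in(0,2)$. Let $q_0$ be a solution of $q_0'=F(q_0)$ on $\partial D_{\delta,r}$, with least period $T_0$. Then there are positive numbers $\varepsilon_k\to0$ and nonconstant $T_k$-periodic solutions $q_k$ of \eqref{eq:reduced} with $\varepsilon=\varepsilon_k$, for $k\geq1$, such that
\[
\int_0^{T_k}\theta(q_k')\,ds\longrightarrow\int_0^{T_0}\theta(q_0')\,ds,
\qquad
\int_0^{T_k}U(q_k)\,ds\longrightarrow\int_0^{T_0}U(q_0)\,ds .
\]
\end{prop}

\begin{proof}
The proof has four steps. We record a symmetry, estimate a family of solutions, select the periodic members of the family, and pass to the limit in the integrals.

\medskip

\noindent\textbf{Step 1.} We reduce periodicity to a condition at two times.

The functions $y$, $u$ and $U$ are invariant under the reflection $q\mapsto-\bar q$. Hence $F(-\bar q)=\overline{F(q)}$, and in particular $F$ is real on the imaginary axis. Conjugating \eqref{eq:reduced-drift} shows that if $q(s)$ is a solution, then so is $-\overline{q(-s)}$.

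Suppose that a solution on $[0,S]$ satisfies
\begin{equation}\label{eq:symmetric}
q(0),\,q(S)\in i\R,\qquad q'(0),\,q'(S)\in\R .
\end{equation}
Repeated reflection extends it to a solution on $\R$ with
\begin{equation}\label{eq:reflection}
q(-s)=-\overline{q(s)}=q(2S-s).
\end{equation}
This solution has period $2S$.

The curve $\partial D_{\delta,r}$ meets the imaginary axis $\{v=0\}$, so we may shift time and assume that $q_0(0)\in i\R$. Uniqueness for $q_0'=F(q_0)$ gives $q_0(-s)=-\overline{q_0(s)}$, and therefore $q_0(T_0/2)\in i\R$. The velocity $q_0'(T_0/2)$ is real and nonzero. Let $b>0$ be its absolute value.

\medskip

\noindent\textbf{Step 2.} We estimate solutions with a small initial gyration.

Let $a\in(0,1)$, to be fixed below, and let $\varepsilon\in(0,1]$. Consider the solution $q$ of \eqref{eq:reduced-drift} with
\[
q(0)=q_0(0),\qquad q'(0)=q_0'(0)+a .
\]
It satisfies \eqref{eq:symmetric} at time $0$. Put $\xi=q'-F(q)$. Then $\xi(0)=a$ and
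\begin{equation}\label{eq:xi}
\xi'=-\frac{iu}{\varepsilon}\,\xi+R(q,\xi),
\qquad
R(q,\xi)=-\frac{i\,(F+\xi)^2}{y}-dF_q(F+\xi),
\end{equation}
where $dF_q$ is the real differential of $F$. The function $R$ is smooth and independent of $\varepsilon$.

Choose $d>0$ such that the closed $d$-neighborhood of $\partial D_{\delta,r}$ lies in $\Omega$. Let $J$ be the largest subinterval of $[0,T_0]$ containing $0$ on which the solution exists and satisfies
\begin{equation}\label{eq:bootstrap}
|q-q_0|\leq d,\qquad |\xi|\leq1 .
\end{equation}
The following estimates hold on $J$, with constants independent of $a$, $\varepsilon$ and $J$. Note that $q'$ is uniformly bounded on $J$, and that $u(q)$ is uniformly bounded away from zero.

First we control the position. Equation \eqref{eq:xi} can be written as $\xi=i\varepsilon(\xi'-R)/u$. For any smooth function $\varphi$ on $\Omega$, an integration by parts then gives
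\begin{equation}\label{eq:oscillation}
\left|\int_0^s\varphi(q)\,\xi\,ds\right|\leq C_\varphi\,\varepsilon,\qquad s\in J .
\end{equation}
Taking $\varphi=1$ and using $(q-q_0)'=F(q)-F(q_0)+\xi$, we obtain
\[
|q(s)-q_0(s)|\leq C\varepsilon+C\int_0^s|q-q_0|\,ds .
\]
By Gronwall's inequality,
\begin{equation}\label{eq:position}
|q-q_0|\leq C'\varepsilon\qquad\text{on }J .
\end{equation}

Next we bound $|\xi|$ from both sides. Put $\eta=\xi+i\varepsilon R(q,0)/u$. By \eqref{eq:xi},
\[
\eta'+\frac{iu}{\varepsilon}\,\eta=R(q,\xi)-R(q,0)+i\varepsilon\Big(\frac{R(q,0)}{u}\Big)' .
\]
Hence there is a constant $C_0$ such that
\[
|\eta-\xi|\leq C_0\varepsilon,\qquad
\Big|\eta'+\frac{iu}{\varepsilon}\,\eta\Big|\leq C_0\big(|\eta|+\varepsilon\big).
\]
Let $N=|\eta|^2+\varepsilon^2$. Since $u$ is real, the term $iu\eta/\varepsilon$ does not contribute to $N'$, and
\[
|N'|\leq2C_0|\eta|\big(|\eta|+\varepsilon\big)\leq3C_0N .
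\]
Thus $\sqrt N$ changes on $J$ by a factor of at most $e^{3C_0T_0/2}$. Also, $\sqrt N$ differs from $|\xi|$ by at most $(C_0+1)\varepsilon$.

We now set $\Lambda=2e^{3C_0T_0/2}$ and fix $a$ with $\Lambda a\leq\frac12\min(1,b)$. For all sufficiently small $\varepsilon$, the preceding estimates give
\begin{equation}\label{eq:gyration}
\frac{a}{\Lambda}\leq|\xi|\leq\Lambda a\leq\frac12\min(1,b)\qquad\text{on }J .
\end{equation}
For small $\varepsilon$, \eqref{eq:position} and \eqref{eq:gyration} strictly improve both inequalities in \eqref{eq:bootstrap}. Therefore $J=[0,T_0]$.

\medskip

\noindent\textbf{Step 3.} We choose $\varepsilon$ so that the solution closes up.

Write $x=\operatorname{Re}q$ and $x_0=\operatorname{Re}q_0$. Choose a compact interval $I\subset(0,T_0)$, with $T_0/2$ in its interior, on which $|x_0'|\geq\frac34b$. Then $x_0$ has opposite signs at the endpoints of $I$. By \eqref{eq:position} and \eqref{eq:gyration},
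\[
|x-x_0|=O(\varepsilon),\qquad |x'-x_0'|\leq\tfrac12b+O(\varepsilon).
\]
Hence, for all $\varepsilon$ in some interval $(0,\varepsilon_0]$, the function $x$ has exactly one zero $S(\varepsilon)$ in $I$, and $x'$ does not vanish there. By the implicit function theorem, $S(\varepsilon)$ is continuous. Since $x_0(S(\varepsilon))=O(\varepsilon)$, we have $S(\varepsilon)\to T_0/2$ as $\varepsilon\to0$.

By \eqref{eq:gyration}, $\xi$ is a continuous nowhere vanishing function of $(s,\varepsilon)\in[0,T_0]\times(0,\varepsilon_0]$. It therefore has a continuous argument $\alpha(s,\varepsilon)$ with $\alpha(0,\varepsilon)=0$. Equation \eqref{eq:xi} gives
\[
\alpha'=-\frac{u}{\varepsilon}+\operatorname{Im}\frac{R(q,\xi)}{\xi}.
\]
The last term is bounded independently of $\varepsilon$, by the lower bound in \eqref{eq:gyration}. It follows that the continuous function $\varepsilon\mapsto\alpha(S(\varepsilon),\varepsilon)$ tends to $-\infty$ as $\varepsilon\to0$. By the intermediate value theorem, it takes values in $\pi\mathbb Z$ along a sequence $\varepsilon_k\to0$.

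Let $q_k$ be the solution with $\varepsilon=\varepsilon_k$, and let $S_k=S(\varepsilon_k)$. At time $S_k$, the point $q_k$ lies on the imaginary axis, and both $F(q_k)$ and $\xi$ are real. Thus \eqref{eq:symmetric} holds, and $q_k$ has period $T_k=2S_k$. It is nonconstant because $x'(S_k)\neq0$.

\medskip

\noindent\textbf{Step 4.} We pass to the limit.

By \eqref{eq:reflection}, the integrals of $\theta(q_k')$ and $U(q_k)$ over $[0,T_k]$ are twice their integrals over $[0,S_k]$. The same holds for $q_0$, with $T_0/2$ in place of $S_k$. Applying \eqref{eq:oscillation} with $\varphi=u/(3y)$, we get
\[
\int_0^{S_k}\theta(q_k')\,ds=\int_0^{S_k}\theta\big(F(q_k)\big)\,ds+O(\varepsilon_k).
\]
Both limits now follow from \eqref{eq:position} and $S_k\to T_0/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

In this section, we assemble the three propositions. The constants of the metric are chosen in the order $\delta$, $\varepsilon$, $\lambda$.

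\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the group of Set-up~\ref{setup:group}. It is completely solvable and diffeomorphic to $\R^5$. Choose $\delta$ and $r$ as in Proposition~\ref{prop:sign}, and let $\varepsilon_k$, $q_k$ and $T_k$ be given by Proposition~\ref{prop:periodic}. Since \eqref{eq:sign} is strict, we have
\[
\int_0^{T_k}\theta(q_k')\,ds>\int_0^{T_k}2U(q_k)\,ds
\]
for all large $k$. Fix such a $k$. By Proposition~\ref{prop:reduction}$(2)$, there is $\lambda>0$ for which $g_{\varepsilon_k,\delta,\lambda}$ has a closed geodesic.
\end{proof}

\section{Dimensions at most four}\label{sec:low}

In this section, we prove Theorem~\ref{thm:low} and Corollary~\ref{cor:sharp}.

Throughout this section, $G$ is an arbitrary simply connected Lie group with a left-invariant metric, and $\mathfrak g$ is its Lie algebra. For $W\in\mathfrak g$, the right-invariant field $W^R$ is a Killing field. A geodesic $\gamma$ therefore has a constant \emph{momentum} $\mu\in\mathfrak g^*$, defined by $\mu(W)=\langle W^R,\gamma'\rangle$.

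\begin{lem}[Monotonicity lemma]\label{lem:monotone}
Let $\gamma$ be a nonconstant geodesic of $G$ with momentum $\mu$. Let $L\subset G$ be a closed connected subgroup of codimension one, with Lie algebra $\mathfrak l$. Suppose that $\mu$ vanishes on an ideal $\mathfrak k$ of $\mathfrak l$ with $\dim\mathfrak l/\mathfrak k\leq2$. Then $\gamma$ is not periodic.
\end{lem}

\begin{proof}
The group $L$ acts freely, properly and isometrically on $G$ by left translations. The quotient $L\backslash G$ is a complete one-dimensional Riemannian manifold. It is simply connected because $G$ is simply connected and $L$ is connected, so it is isometric to $\R$. Let $c:\R\to G$ be a horizontal lift of it. The map $(\ell,t)\mapsto\ell\,c(t)$ identifies $G$ with $L\times\R$, and the metric becomes $g_t+dt^2$, where each $g_t$ is a left-invariant metric on $L$. In particular, $L$ is simply connected.

Write $\gamma(s)=(\ell(s),t(s))$, and put
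\[
w=\ell^{-1}\ell'\in\mathfrak l,\qquad m=g_t(w,\cdot)\in\mathfrak l^* .
\]
For $W\in\mathfrak l$ we have $\mu(W)=m(\operatorname{Ad}_{\ell^{-1}}W)$, that is, $m=\mu\circ\operatorname{Ad}_\ell$ on $\mathfrak l$. Hence $m$ vanishes on $\mathfrak k$, and
\begin{equation}\label{eq:euler}
m(W)'=m([w,W]),\qquad m(w)=g_t(w,w)\geq0 .
\end{equation}
Assume that $\gamma$ is periodic. We show that $w\equiv0$.

\textbf{Case 1.} Suppose that $\mu$ vanishes on $[\mathfrak l,\mathfrak l]$. Then $m=\mu|_{\mathfrak l}$, and this linear form is the differential of a homomorphism $\chi:L\to\R$. The periodic function $\chi(\ell(s))$ has derivative $m(w)=g_t(w,w)$. Hence $w\equiv0$.

\textbf{Case 2.} Suppose that $\mu$ does not vanish on $[\mathfrak l,\mathfrak l]$. Then $\mathfrak l/\mathfrak k$ is the nonabelian two-dimensional Lie algebra. Choose $A,Z\in\mathfrak l$ which span it and satisfy $[A,Z]\equiv Z$ modulo $\mathfrak k$. Since $[\mathfrak l,\mathfrak l]\subset\R Z+\mathfrak k$, we have $\mu(Z)\neq0$. The element $\operatorname{Ad}_\ell Z$ is a nonzero multiple of $Z$ modulo $\mathfrak k$, so $f=m(Z)$ never vanishes. Put $P=m(A)$, and write $w\equiv w_1A+w_2Z$ modulo $\mathfrak k$. By \eqref{eq:euler}, $P'=-w_2f$ and $f'=w_1f$. Therefore
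\[
\Big(\frac Pf\Big)'=-\frac{w_1P+w_2f}{f}=-\frac{g_t(w,w)}{f}.
\]
The function $P/f$ is periodic and $f$ has constant sign, so again $w\equiv0$.

In both cases $|t'|$ equals the constant positive speed of $\gamma$. This contradicts the periodicity of $t$.
\end{proof}

\begin{prop}[Groups without closed geodesics]\label{prop:groups}
The group $G$ has no closed geodesic in either of the following cases:
\begin{enumerate}
\item $G$ is diffeomorphic to $\R^n$ with $n\leq3$;
\item $G$ is solvable of dimension four, and $\mathfrak g$ has a two-dimensional ideal.
\end{enumerate}
\end{prop}

\begin{proof}
We use two standard facts. Every connected Lie subgroup of a simply connected solvable group is closed \cite[Section~3.18]{Var84}. Every nonzero solvable Lie algebra has a subalgebra of codimension one, namely any hyperplane containing the derived algebra.

In case $(1)$, the Levi decomposition shows that $G$ is solvable or isomorphic to $\SLt$. In the latter group, the factor $AN$ of an Iwasawa decomposition is closed, connected and two-dimensional. Thus $G$ always has a closed connected subgroup $L$ of codimension one. As $\dim L\leq2$, Lemma~\ref{lem:monotone} applies to every nonconstant geodesic with $\mathfrak k=0$.

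In case $(2)$, let $\mathfrak a$ be a two-dimensional ideal, and let $\mu$ be the momentum of a nonconstant geodesic. Choose a line $\mathfrak k=\R K\subset\mathfrak a$ with $\mu(K)=0$. The normalizer of $\mathfrak k$ in $\mathfrak g$ is the kernel of the linear map
\[
\mathfrak g\longrightarrow\mathfrak a/\mathfrak k,\qquad W\longmapsto[W,K]+\mathfrak k .
\]
It is therefore a subalgebra of dimension at least three, and it contains $\mathfrak k$. If its dimension is three, call it $\mathfrak l$. Otherwise $\mathfrak k$ is an ideal of $\mathfrak g$, and we let $\mathfrak l$ be the preimage of a codimension one subalgebra of $\mathfrak g/\mathfrak k$. In both situations, $\mathfrak l$ is a three-dimensional subalgebra which has $\mathfrak k$ as an ideal. Lemma~\ref{lem:monotone} applies to the corresponding connected subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
A simply connected homogeneous Riemannian manifold of dimension at most four is either symmetric or isometric to a Lie group with a left-invariant metric. This is clear in dimension at most two; see \cite[Theorem~2.4]{MP12} for dimension three and \cite{BB81} for dimension four. A contractible symmetric space has no factor of compact type, so it has nonpositive curvature and no closed geodesic. Hence $M$ is a Lie group $G$ with a left-invariant metric, and $n=4$ by Proposition~\ref{prop:groups}$(1)$.

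Suppose that $G$ is not solvable. A Levi factor of $\mathfrak g$ has dimension three and acts trivially on the one-dimensional radical. Since $G$ is contractible, this factor is not $\mathfrak{su}(2)$. Thus $G=\SLt\times\R$.

Suppose that $G$ is solvable. By Proposition~\ref{prop:groups}$(2)$, $\mathfrak g$ has no two-dimensional ideal. Every subspace containing $\mathfrak n=[\mathfrak g,\mathfrak g]$ is an ideal, so $\dim\mathfrak n=3$. Hence $\mathfrak g=\mathfrak n\rtimes_D\R$ for a derivation $D$ of the nilpotent algebra $\mathfrak n$. Every endomorphism of $\R^3$ has an invariant plane, so $\mathfrak n$ is not abelian. It is therefore the Heisenberg algebra; let $\mathfrak z$ be its center. The preimage of a $D$-invariant line in $\mathfrak n/\mathfrak z$ would be a two-dimensional ideal of $\mathfrak g$. Hence the eigenvalues of $D$ on $\mathfrak n/\mathfrak z$ are not real.
\end{proof}

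\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For $n\geq5$, take the Riemannian product of the group of Theorem~\ref{thm:main} with $\R^{n-5}$. For $n\leq4$, a simply connected completely solvable group is diffeomorphic to $\R^n$, and its Lie algebra has ideals of every dimension up to $n$. Proposition~\ref{prop:groups} then excludes closed geodesics.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We end with a comparison between our example and the six-dimensional one, and with the cases that our arguments leave open.

\begin{rem}[No rotational automorphisms]\label{rem:no-circle}
Let $\mathfrak g$ be the algebra \eqref{eq:brackets}, and put $\mathfrak n=[\mathfrak g,\mathfrak g]$. The subspaces $[\mathfrak n,[\mathfrak n,\mathfrak n]]$, $[\mathfrak n,\mathfrak n]$, the centralizer of $[\mathfrak n,\mathfrak n]$ in $\mathfrak n$, and $\mathfrak n$ are nested and have dimensions $1,2,3,4$. Every automorphism preserves this flag, so $\operatorname{Aut}(\mathfrak g)$ is triangular and contains no circle. Thus the method of \cite{Whe26} cannot produce a closed geodesic in this group.
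\end{rem}

\begin{rem}[The remaining cases]\label{rem:remaining}
In $\SLt\times\R$, Lemma~\ref{lem:monotone} rules out every closed geodesic whose momentum vanishes on a nonzero nilpotent element $K\in\mathfrak{sl}_2(\R)$: take $\mathfrak k=\R K$, and let $\mathfrak l$ be its normalizer. For this group, Question~\ref{ques:four} therefore concerns only momenta of elliptic type. In dimension five, our group is not unimodular, since $\operatorname{trace}(\operatorname{ad}Y)=-2$. We do not know whether there is a unimodular example, or even a nilpotent one, of dimension five.
\end{rem}

\begin{thebibliography}{MMR90}

\bibitem[BB81]{BB81}
L.~B\'erard-Bergery, \emph{Les espaces homog\`enes riemanniens de dimension $4$}, in: G\'eom\'etrie riemannienne en dimension 4 (S\'eminaire Arthur Besse 1978/79), CEDIC, Paris, 1981, 40--60.

\bibitem[Ber19]{Ber19}
R.~Berichon, \emph{Closed geodesics on Euclidean homogeneous spaces}, AMSI Vacation Research Scholarship report, University of Queensland, 2019.

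\bibitem[BL18]{BL18}
C.~B\"ohm and R.~A.~Lafuente, \emph{Immortal homogeneous Ricci flows}, Invent. Math. \textbf{212} (2018), 461--529.

\bibitem[Dev76]{Dev76}
R.~L.~Devaney, \emph{Reversible diffeomorphisms and flows}, Trans. Amer. Math. Soc. \textbf{218} (1976), 89--113.

\bibitem[GL03]{GL03}
V.~Gelfreich and L.~Lerman, \emph{Long-periodic orbits and invariant tori in a singularly perturbed Hamiltonian system}, Phys. D \textbf{176} (2003), 125--146.

\bibitem[LM26]{LM26}
J.~Liu and X.~Ma, \emph{Embedded constant mean curvature tori in hemispheres of Berger spheres}, arXiv:2609.23484.

\bibitem[MMR90]{MMR90}
J.~E.~Marsden, R.~Montgomery, and T.~Ratiu, \emph{Reduction, symmetry, and phases in mechanics}, Mem. Amer. Math. Soc. \textbf{88} (1990), no.~436.

\bibitem[MP12]{MP12}
W.~H.~Meeks III and J.~P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, in: Geometric Analysis: Partial Differential Equations and Surfaces, Contemp. Math. \textbf{570}, Amer. Math. Soc., 2012, 25--110.

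\bibitem[Nor63]{Nor63}
T.~G.~Northrop, \emph{The Adiabatic Motion of Charged Particles}, Interscience, New York, 1963.

\bibitem[Var84]{Var84}
V.~S.~Varadarajan, \emph{Lie Groups, Lie Algebras, and Their Representations}, Graduate Texts in Mathematics \textbf{102}, Springer, New York, 1984.

\bibitem[Whe26]{Whe26}
G.~Wheeler, \emph{A simply connected nilpotent Lie group with a closed geodesic}, arXiv:2607.04678.

\end{thebibliography}

\end{document}
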